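\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dr}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{$L^p$-Brunn--Minkowski inequalities for $p<0$:\\ arbitrary positions and arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

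\begin{abstract}
The $L^p$-Brunn--Minkowski inequality is now known for centered convex bodies and all $p\geq 0$. It fails for every $p<0$, already for two boxes. We show that boxes are essentially the worst case. For $p\in[-c,0]$ and any two centered convex bodies in $\R^n$, in arbitrary position, the inequality fails by no more than it does at the exponent $Cp$ for two parallel boxes with the same covariance matrices. Here $c,C>0$ are universal constants. We also show that no exponent is out of reach: for every $p<0$, the inequality holds with no loss for centered bodies whose moments agree up to an order polynomial in $n$ and $|p|$, and polynomial growth in $|p|$ is necessary. As applications, we obtain an $L^p$-Minkowski inequality with $p<0$ for all centered pairs, and we show that finitely many moments separate the centered solutions of the $L^p$-Minkowski problem.
\end{abstract}

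\tableofcontents

\section{Introduction}

For $a,b>0$, $\lambda\in[0,1]$ and $p\neq0$, let $M_p(a,b)=((1-\lambda)a^p+\lambda b^p)^{1/p}$, and let $M_0(a,b)=a^{1-\lambda}b^\lambda$. Given convex bodies $K,L\subset\R^n$ with the origin in their interiors and with support functions $h_K,h_L$, set
\[
(1-\lambda)\cdot K+_p\lambda\cdot L:=\{x\in\R^n\;;\;\scalar{x,u}\leq M_p(h_K(u),h_L(u))\ \ \forall u\in S^{n-1}\}.
\]
In its multiplicative form, the $L^p$-Brunn--Minkowski inequality reads
\begin{equation}\label{eq:pBM}
V((1-\lambda)\cdot K+_p\lambda\cdot L)\geq V(K)^{1-\lambda}V(L)^\lambda ,
\end{equation}
where $V$ is volume. It gets stronger as $p$ decreases. The case $p=1$ is the Brunn--Minkowski inequality, and the sums with $p>1$ go back to Firey (see \cite{Sch}). B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} conjectured (\ref{eq:pBM}) for origin-symmetric bodies and all $p\geq0$.

The restriction $p\geq 0$ comes from boxes. If $K=[-1,1]^n$ and $L=\prod_j[-s_j,s_j]$, then
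\begin{equation}\label{eq:boxes}
\frac{V((1-\lambda)\cdot K+_p\lambda\cdot L)}{V(K)^{1-\lambda}V(L)^\lambda}=\prod_{j=1}^n\frac{M_p(1,s_j)}{s_j^\lambda},
\end{equation}
which is less than $1$ when $p<0$, $0<\lambda<1$ and $K\neq L$. This work is about what remains true for $p<0$.

\subsection{Previously Known Results}

We call a body \emph{centered} if its centroid is the origin.
\begin{itemize}
\item The planar case of the conjecture was proved in \cite{BLYZ}.
\item Kolesnikov and Milman \cite{KM} proved it locally, near any smooth origin-symmetric body, for $p\geq 1-cn^{-3/2}$. Chen--Huang--Li--Liu \cite{CHLL} and Putterman \cite{Put} passed from the local inequality to the global one.
\item The full conjecture was proved in a preprint of OpenAI \cite{OAI}. Liu, Sun and Xiong \cite{LSX} extended it to all centered bodies and found the equality cases.
\item For $p<0$, there are local inequalities near the Euclidean ball and near some $\ell_q^n$-balls in \cite{KM}, and results under curvature pinching in the work of Milman \cite{Mil}.
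\end{itemize}

\subsection{Main Results}

Let $A_K$ be the covariance matrix of the uniform probability measure on $K$. For the boxes above, the numbers $s_j^2$ are the eigenvalues of $A_K^{-1}A_L$. Our first result says that (\ref{eq:boxes}) persists as a lower bound for all centered pairs, at the price of a constant factor in the exponent.

\begin{thm}[Comparison with boxes]\label{thm:main}
There are universal constants $c,C>0$ with the following property. Let $K,L\subset\R^n$ be centered convex bodies, and let $s_1^2,\ldots,s_n^2$ $(s_j>0)$ be the eigenvalues of $A_K^{-1}A_L$. Then for all $p\in[-c,0]$ and $\lambda\in[0,1]$:
\[
\frac{V((1-\lambda)\cdot K+_p\lambda\cdot L)}{V(K)^{1-\lambda}V(L)^\lambda}\geq\prod_{j=1}^n\frac{M_{Cp}(1,s_j)}{s_j^\lambda}.
\]
\end{thm}

No symmetry, smoothness, closeness or choice of position is assumed. At $p=0$ the right-hand side equals $1$, and we recover the inequality of \cite{OAI,LSX}, which is an input to our proof. By (\ref{eq:boxes}), the bound is optimal up to the value of $C$, for every $\lambda$ and every choice of the $s_j$. Only the directions in which the two covariances differ contribute to the loss.

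Our second result covers the whole range of $p$. Say that $K$ and $L$ have \emph{the same moments up to order $k$} if every polynomial of degree at most $k$ has the same average on $K$ as on $L$.

\begin{thm}[All exponents]\label{thm:moments}
Let $p<0$ and $k\geq Cn^4(n-p)^2$, where $C$ is a universal constant. If two centered convex bodies $K,L\subset\R^n$ have the same moments up to order $k$, then (\ref{eq:pBM}) holds for all $\lambda\in[0,1]$.
\end{thm}

Both results are limited by the following example.

\begin{prop}[Necessary number of moments]\label{prop:example}
Let $n,k\geq2$ and $p<1-\cot^2\frac{\pi}{2(k+1)}$. Then (\ref{eq:pBM}) fails for some centered polytopes in $\R^n$ with the same moments up to order $k$. If $k$ is odd, they can be taken origin-symmetric.
\end{prop}

The case $k=2$ shows that $c\leq2$ in Theorem \ref{thm:main}, so the range of $p$ there has the optimal order. It also follows that $k$ must grow at least like $|p|^{1/2}$ in Theorem \ref{thm:moments}.

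We do not obtain sharp constants. In particular, we do not know whether $C$ in Theorem \ref{thm:main} can be taken to tend to $1$ as $p\to0$. Nor do we know the optimal power of $|p|$ in Theorem \ref{thm:moments}, or whether $k$ can be taken independent of $n$.

\subsection{Method of Proof}

The logarithmic sum depends on the choice of origin. Near a boundary point, moving the origin towards that point has the same effect as lowering $p$. We therefore decompose the uniform measures on $K$ and $L$ into log-concave pieces, and apply the log-Brunn--Minkowski inequality to each pair of pieces \emph{about their own barycenters}.

For Theorem \ref{thm:moments} the pieces come from Bernstein polynomials, and the barycenters match exactly. For Theorem \ref{thm:main} they come from Eldan's stochastic localization \cite{Eld}, and the work lies in controlling the mismatch with dimension-free constants.

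Several ingredients have precedents. Eldan \cite[Section 5]{Eld} coupled two localizations to study stability in the Brunn--Minkowski inequality; see also Eldan--Mikulincer \cite{EM}. The induction in Lemma \ref{lem:boundary} is close in spirit to the cumulant estimates of Bizeul, Klartag and Lehec \cite{BKL}, and that lemma plays the role of the boundary Poincar\'e-type inequalities of \cite{KM}. Our functional $H$ is the tilted volume of \cite{LSX} with an added covariance constraint. Transferring the log-Brunn--Minkowski inequality from volume to log-concave weights is an idea of Saroglou \cite{Sar}.

\subsection{Applications}

Differentiating at $\lambda=0$ gives an $L^p$-Minkowski inequality with $p<0$ for all centered pairs (Corollary \ref{cor:Mink}). We also show that for every $p<0$, a centered convex body is determined by its $L^p$-surface-area measure together with finitely many moments (Corollary \ref{cor:unique}).

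\medskip
Section \ref{sec:notation} fixes notation and states the results we quote. Section \ref{sec:entropy} introduces the functional $H$, and Section \ref{sec:SL} sets up the localization. Section \ref{sec:compare} contains the main estimates, from which Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. Theorem \ref{thm:moments} and Proposition \ref{prop:example} are proved in Section \ref{sec:moments}, which can be read directly after Section \ref{sec:notation}. The applications are in Section \ref{sec:app}.

\section{Notation and Quoted Results}\label{sec:notation}

The letters $c,C$ stand for positive universal constants which may change from line to line. We write $|\cdot|$ and $\scalar{\cdot,\cdot}$ for the Euclidean or Hilbert--Schmidt norm and scalar product, and $\|\cdot\|$ for the operator norm. Operations on vectors of support numbers are coordinatewise, and $\wedge$ is the minimum. A probability measure with density $\rho$ has entropy $\Ent=-\int\rho\log\rho$.

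For positive definite $A,A'$, let $\gamma_1(A,A')\geq\dots\geq\gamma_n(A,A')$ be the logarithms of the eigenvalues of $A^{-1}A'$. The matrices $A\wedge A'$ and $A\vee A'$ are defined entrywise, in coordinates where both are diagonal. Put
\[
\Lambda(A,A'):=\sum_j\tanh^2\big(\gamma_j(A,A')/2\big).
\]
This is comparable to $\int_0^1 s\,\#\{j\,;|\gamma_j|>s\}\,ds$. The min-max principle therefore gives
\begin{equation}\label{eq:triangle}
\Lambda(A,A'')\leq C\big(\Lambda(A,A')+\Lambda(A',A'')\big).
\end{equation}
For two measures, $\Lambda(\mu,\nu)$ refers to their covariance matrices.

We rely on three theorems.

\begin{thm}[{Liu--Sun--Xiong \cite[Theorem 1.1]{LSX}, extending \cite{OAI}}]\label{thm:LSX}
Inequality (\ref{eq:pBM}) holds with $p=0$ for all centered convex bodies, in every dimension.
\end{thm}

\begin{thm}[{Third moments; \cite[Section 1]{Let}, see also \cite{BKL}}]\label{thm:third}
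If $X$ is a log-concave random vector with mean zero and covariance $I$, then $|\E\scalar{X,\theta}X\otimes X|^2\leq8|\theta|^2$ for all $\theta$.
\end{thm}

\begin{thm}[Slicing, in entropic form; Klartag--Lehec \cite{KL}]\label{thm:slicing}
Every log-concave random vector $X$ with a density on $\R^m$ satisfies $|\Ent X-\frac12\log\det\Cov X|\leq Cm$.
\end{thm}

\section{A Maximal Entropy Functional}\label{sec:entropy}

\subsection{Definition and Concavity}

Fix distinct unit vectors $u_1,\ldots,u_N$ which positively span $\R^n$. For $h\in(0,\infty)^N$, let $P(h)=\{x\,;\scalar{x,u_i}\leq h_i\ \forall i\}$ and $F_i=P(h)\cap\{\scalar{x,u_i}=h_i\}$. Let $\M$ be the class of probability measures $\mu$ with barycenter $0$ and density
\[
\rho(x)\propto\exp\big(\scalar{y,x}-\tfrac12\scalar{Qx,x}\big)1_{P(h)}(x),\qquad y\in\R^n,\ Q\geq0 .
\]
The vector $h$ is part of the data of $\mu$. We write $A$ for the covariance of $\mu$, and set
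\[
\sigma_i:=\int_{F_i}\rho,\qquad w_i:=\sigma_ih_i,\qquad Z(\xi):=\sum_i\xi_i\int_{F_i}x\,u_i^T\rho\quad(\xi\in\R^N),
\]
with integrals taken with respect to $\mathcal H^{n-1}$. Then $\tr Z(\xi)=\sum_i w_i\xi_i$. The divergence theorem gives $Z(\mathbf 1)=I-AQ$, so $\sum_i w_i\leq n$. The data of a second measure $\nu\in\M$ carry primes, and $\bar h=\frac{h+h'}2$, $\bar A=\frac{A+A'}2$. We may change coordinates linearly, transforming the normals accordingly; this does not affect $w_i$ or $h_i'/h_i$.

For positive definite $\Sigma$, define
\[
H(h,\Sigma):=\max\{\Ent X\;;\;X\in P(h),\ \E X=0,\ \Cov X\leq\Sigma\}.
\]
We have the dual formula
\begin{equation}\label{eq:dual}
H(h,\Sigma)=\min_{y\in\R^n,\,Q\geq0}\Big(\log\int_{P(h)}e^{\scalar{y,x}-\scalar{Qx,x}/2}dx+\tfrac12\scalar{Q,\Sigma}\Big).
\end{equation}
Indeed, the function being minimized is strictly convex, and restricting the integral to a small ball shows that it is coercive. It bounds $H$ from above by Gibbs' inequality. Its minimizer defines a measure $\mu_{h,\Sigma}\in\M$ with $A\leq\Sigma$ and $Q(\Sigma-A)=0$, whose entropy equals the minimum.

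Since the minimizer is unique, $H$ is differentiable, with $\partial_{h_i}H=\sigma_i$ and $\partial_\Sigma H=Q/2$ evaluated at $\mu_{h,\Sigma}$. Every $\mu\in\M$ equals $\mu_{h,A}$.

\begin{prop}\label{prop:concave}
$H$ is jointly concave in $(\log h,\Sigma)$. Being monotone, it is also concave in $(h,\Sigma)$. In particular, for $\mu,\nu\in\M$:
\begin{equation}\label{eq:logMink}
\Ent\nu-\Ent\mu\leq\sum_iw_i\log\frac{h_i'}{h_i}+\tfrac12\scalar{Q,A'-A}.
\end{equation}
\end{prop}

\begin{proof}
Consider the convex body
\[
\mathbf K_m(h,\Sigma)=\Big\{(x_1,\ldots,x_m)\in P(h)^m\;;\;\sum_jx_j=0,\ \sum_jx_jx_j^T\leq m\Sigma\Big\}
\]
in the subspace $\{\sum x_j=0\}$. Its centroid is invariant under permutations of the $x_j$, so it is centered. The matrix constraint is equivalent to the linear constraints $\sum_jc_j\scalar{x_j,v}\leq\sqrt{m\scalar{\Sigma v,v}}$, where $v\in\R^n$ and $\sum c_j^2=1$. Hence
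\[
(1-\lambda)\cdot\mathbf K_m(h,\Sigma)+_0\lambda\cdot\mathbf K_m(h',\Sigma')\subset\mathbf K_m\big(h^{1-\lambda}h'^\lambda,(1-\lambda)\Sigma+\lambda\Sigma'\big).
\]
By Theorem \ref{thm:LSX}, it suffices to show that $\frac1m\log V(\mathbf K_m)\to H(h,\Sigma)$.

For the upper bound, let $(y,Q)$ be optimal in (\ref{eq:dual}). Add to $\mathbf K_m$ the orthogonal vectors $(b,\ldots,b)$ with $|b|\leq1/m$. The resulting set has volume $m^{O(1)}V(\mathbf K_m)$ and lies in $P(h+\frac1m)^m$. On this set, $\sum_j(\scalar{y,x_j}-\frac12\scalar{Qx_j,x_j})\geq-\frac m2\scalar{Q,\Sigma}-O(1)$. Integrating the exponential gives $\limsup\leq H$.

For the lower bound, let $X_1,\ldots,X_m$ be independent copies of $(1-\eps)X$, where $X\sim\mu_{h,\Sigma}$, and let $\bar X$ be their average. With probability tending to $1$, we have $(X_j-\bar X)_j\in\mathbf K_m$ and $|\bar X|\leq1$, and the joint density is at most $\exp(-m(H+n\log(1-\eps)-\eps))$. Letting $\eps\to 0$ gives $\liminf\geq H$.
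\end{proof}

\begin{cor}\label{cor:CR}
Every $\mu\in\M$ satisfies $Q+\sum_i\frac{\sigma_i}{h_i}u_iu_i^T\leq A^{-1}$. Consequently, $H(h,\Sigma)-\frac12\log\det\Sigma$ is non-increasing in $\Sigma$.
\end{cor}

\begin{proof}
Take the exponential tilt of $\mu$ with barycenter $-\eps b$. Its entropy relative to $\mu$ is $\frac{\eps^2}2\scalar{A^{-1}b,b}+o(\eps^2)$. Its translate $\nu$ by $\eps b$ lies in $\M$, with $h_i'=h_i+\eps\scalar{b,u_i}$ and
\[
\Ent\nu-\Ent\mu=\eps\scalar{y,b}+\tfrac12\scalar{Q,A'-A}+\tfrac{\eps^2}2\scalar{(Q-A^{-1})b,b}+o(\eps^2).
\]
Adding (\ref{eq:logMink}) for $\pm\eps$ proves the first claim. For $\mu_{h,\Sigma}$, the matrix $Q\Sigma=QA$ thus has eigenvalues at most $1$, that is, $\partial_\Sigma H\leq\frac12\Sigma^{-1}$.
\end{proof}

\subsection{Deficits}

For $\mu,\nu\in\M$, define
\begin{align*}
\B(\mu,\nu)&:=H(\bar h,\bar A)-\tfrac12(\Ent\mu+\Ent\nu),\\
\D(\mu,\nu)&:=\sum_i\sigma_i(h_i'-h_i)+\tfrac12\scalar{Q,A'-A}-\Ent\nu+\Ent\mu .
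\end{align*}
These are the deficits in the Brunn--Minkowski and Minkowski inequalities for $H$. Concavity gives $0\leq\B\leq\D/2$. Write $\gamma_j=\gamma_j(A,A')$.

\begin{lem}\label{lem:Knothe}
There is a universal $C_0$ such that $\B(\mu,\nu)\geq\frac14\sum_j(|\gamma_j|-C_0)_+$.
\end{lem}

\begin{proof}
Take $A=I$ and $A'$ diagonal. Relabel so that the coordinates with $\gamma_j>C_0$ come first, followed by those with $\gamma_j<-C_0$, and let $m$ be their total number. Let $T$ be the Knothe map from $X\sim\mu$ to $\nu$, and put $\delta_j=\E\log\partial_jT_j(X)$. Then $\sum_{j\leq r}\delta_j$ is the difference between the entropies of the marginals on the first $r$ coordinates. By Theorem \ref{thm:slicing}, it equals $\frac12\sum_{j\leq r}\gamma_j+O(r)$. Using this at the end of each of the two groups, we get $\sum_{j\leq m}|\delta_j|\geq\frac12\sum_{j\leq m}|\gamma_j|-Cm$.

The vector $(X+T(X))/2$ is admissible in the definition of $H(\bar h,\bar A)$. By a change of variables and Jensen's inequality,
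\[
\B\geq\sum_j\E\log\frac{1+\partial_jT_j}{2\sqrt{\partial_jT_j}}\geq\sum_{j\leq m}\log\cosh\frac{\delta_j}2\geq\frac14\sum_{j\leq m}|\gamma_j|-Cm .
\]
The last constant does not depend on $C_0$, so we may take $C_0=4C$.
\end{proof}

Fix a smooth even function $f$ which vanishes on $[0,C_0+4]$, with $0\leq f'\leq\frac14$ on $[0,\infty)$ and $f'=\frac14$ on $[C_0+5,\infty)$. The \emph{reduced deficit} is
\[
\B^*(\mu,\nu):=\B(\mu,\nu)-\sum_jf(\gamma_j).
\]
It discounts the part of $\B$ that is explained by a large covariance mismatch. By Lemma \ref{lem:Knothe},
\begin{equation}\label{eq:outliers}
\B^*(\mu,\nu)\geq\#\{j\;;\;|\gamma_j|\geq C_0+4\}.
\end{equation}

\section{Stochastic Localization}\label{sec:SL}

We write $\dr X$ for the drift of an It\^o process $X$. If $X$ is bounded below and $\dr X\leq Y$ with $Y_+$ integrable, then $\E X_t\leq X_0+\int_0^t\E Y_s\,ds$, by stopping and Fatou's lemma. We use this without further comment, also for $e^{-Ct}X_t$.

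\subsection{The Process}

Let $\mu,\nu\in\M$, and let $W$ be a standard Brownian motion in $\R^n$. Evolve the two densities by
\[
d\rho_t(x)=\rho_t(x)\scalar{x-a_t,\Gamma\,dW_t},\qquad d\rho'_t(x)=\rho'_t(x)\scalar{x-a'_t,\Gamma'dW_t},
\]
where $a_t,a_t'$ are their barycenters. The controls $\Gamma,\Gamma'$ are locally Lipschitz functions of the current covariances. We assume that $\|A^{1/2}\Gamma\|^2$ and $\|A'^{1/2}\Gamma'\|^2$ are bounded by a number $\varsigma\geq1$, called the \emph{speed}.

As in \cite{Eld}, this is a finite system of stochastic differential equations for the parameters $y,Q,y',Q'$, and
\begin{equation}\label{eq:basic}
dQ=\Gamma\Gamma^Tdt,\quad da=A\Gamma\,dW,\quad\dr A=-A\Gamma\Gamma^TA,\quad\dr\Ent=-\tfrac12|A^{1/2}\Gamma|^2 .
\end{equation}
Translating the barycenters to the origin gives $\mu_t,\nu_t\in\M$, with $h_i(t)=h_i-\scalar{a_t,u_i}$ and likewise for $h'$. Each $\sigma_i(t)$ is a local martingale, so the product rule gives
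\begin{equation}\label{eq:facets}
\dr\sum_i\xi_i\sigma_ih_i=-\tr(A\Gamma\Gamma^TZ(\xi)),\qquad\dr\sum_i\xi_i\sigma_ih_i'=-\tr(A'\Gamma'\Gamma^TZ(\xi)).
\end{equation}

Let $G$ be one of $A,A',\bar A$. In coordinates where $G=I$ at the given instant,
\begin{equation}\label{eq:dG}
dG=\sum_kG_k\,dW_k-G_0\,dt,\qquad\sum_kG_k^2\leq C\varsigma I,\qquad0\leq G_0\leq\varsigma I .
\end{equation}
For $G=A$ this is Theorem \ref{thm:third}, since $G_k=\sum_l\Gamma_{lk}T_l$ with $T_l=\int x_l\,xx^Td\mu_t$. For $\bar A$ it follows by averaging, since $A,A'\leq2\bar A$.

\subsection{Two It\^o Estimates}

For a tensor $\Theta$ with vector and covector slots, let $|\Theta|_G$ be its Hilbert--Schmidt norm in coordinates where $G=I$. Thus $|Z|_G=|G^{-1/2}ZG^{1/2}|$ for an endomorphism, and $|B|_G=|G^{1/2}BG^{1/2}|$ for a bilinear form.

\begin{lem}\label{lem:tensor}
Let $\Theta$ have at most three slots, and let $d\Theta=\sum_k\Theta_kdW_k+\Theta_0dt$. With all norms taken with respect to $G$, and with $C_\varsigma$ depending only on $\varsigma$:
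\[
\tfrac12\sum_k|\Theta_k|^2-C_\varsigma|\Theta|^2-|\Theta_0|^2\leq\dr|\Theta|^2\leq2\sum_k|\Theta_k|^2+C_\varsigma|\Theta|^2+|\Theta_0|^2 .
\]
\end{lem}

\begin{proof}
We have $|\Theta|_G^2=\scalar{\mathbf G\Theta,\Theta}$, where $\mathbf G$ is a tensor product of copies of $G$ and $G^{-1}$. At $G=I$, $d(G^{-1})=-\sum G_kdW_k+(G_0+\sum G_k^2)dt$. Also $\|\sum G_k\otimes G_k\|\leq\|\sum G_k^2\|$. Hence $d\mathbf G=\sum\mathbf G_kdW_k+\mathbf G_0dt$, with $\|\sum\mathbf G_k^2\|+\|\mathbf G_0\|\leq C\varsigma$. The drift of $|\Theta|^2_G$ equals
\[
\sum_k|\Theta_k|^2+2\scalar{\Theta,\Theta_0}+2\sum_k\scalar{\mathbf G_k\Theta,\Theta_k}+\scalar{\mathbf G_0\Theta,\Theta},
\]
and Cauchy--Schwarz concludes the proof.
\end{proof}

Applied to constant vectors, the lemma shows that $e^{-C_\varsigma t}\tr A_t^{-1}$ is a positive local supermartingale, and likewise for $A'$. The controls are thus bounded on bounded time intervals, and the process does not explode.

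\begin{lem}\label{lem:spectral}
If $\phi$ is smooth and $|\phi'|,|\phi''|\leq C$, then
\[
\Big|\dr\sum_j\phi(\gamma_j)\Big|\leq C\varsigma\,\#\{j\;;\;\gamma_j\in\operatorname{supp}\phi'\}.
\]
\end{lem}

\begin{proof}
Take $A=I$ and $A'=S=\mathrm{diag}(S_j)$, and perturb them to $I+X$ and $S^{1/2}(I+Y)S^{1/2}$. If the $S_j$ are distinct, then up to second order $\gamma_j$ changes by
\[
\log\frac{1+Y_{jj}}{1+X_{jj}}+\sum_{l\neq j}\frac{(\sqrt{S_l}\,Y_{jl}-\sqrt{S_j}\,X_{jl})^2}{S_j-S_l}.
\]
Put $\phi_j'=\phi'(\gamma_j)$. The first-order change of $\sum\phi(\gamma_j)$ is $\sum\phi_j'(Y_{jj}-X_{jj})$, and the second-order change is
\[
\frac12\sum_{j,l}\Big[\frac{\phi_j'-\phi_l'}{S_j-S_l}\Big(\frac{S_j+S_l}2(X_{jl}^2+Y_{jl}^2)-2\sqrt{S_jS_l}X_{jl}Y_{jl}\Big)+\frac{\phi_j'+\phi_l'}2(X_{jl}^2-Y_{jl}^2)\Big].
\]
The quotient is read as $\phi''(\gamma_j)/S_j$ when $S_j=S_l$, and the formula extends to all $S$ by continuity. Since $\frac{S_j+S_l}{|S_j-S_l|}\leq1+\frac2{|\gamma_j-\gamma_l|}$, each bracket is bounded in absolute value by $C(X_{jl}^2+Y_{jl}^2)$. It vanishes unless $\gamma_j$ or $\gamma_l$ lies in $\operatorname{supp}\phi'$. By (\ref{eq:dG}), each row of $X$ and $Y$ contributes at most $C\varsigma$ to the drift.
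\end{proof}

\subsection{Boundary Moments}

Given $\mu\in\M$ and $\xi\in\R^N$, consider the covector-valued measure $\mathbf m=\sum_i\xi_iu_i\,\rho\,\mathcal H^{n-1}|_{F_i}$ and its moments
\[
Z^0=\int d\mathbf m,\qquad Z^1=Z(\xi)=\int x\otimes d\mathbf m,\qquad Z^2=\int(x\otimes x-A)\otimes d\mathbf m .
\]
In coordinates where $A=I$, It\^o's formula gives
\begin{equation}\label{eq:dZ}
dZ^0=\sum_lZ^1_l\,(\Gamma dW)_l,\qquad dZ^1_j=\sum_lZ^2_{jl}\,(\Gamma dW)_l-(\Gamma\Gamma^TZ^1)_j\,dt ,
\end{equation}
where the indices refer to the vector slots.

\begin{lem}\label{lem:boundary}
For $r=0,1,2$ we have $|Z^r|_A^2\leq C\sum_iw_i\xi_i^2$.
\end{lem}

\begin{proof}
For $r=0$, use Corollary \ref{cor:CR} and Cauchy--Schwarz.

Next, all three norms are bounded in terms of $n$ and $\xi$ alone. Indeed, if $A=I$ then $h_i\geq c$, and $\scalar{x,\nabla\rho}\leq\rho\log(\rho/\rho(0))\leq n\rho$ by \cite{Fra}. Therefore $\int_{\partial P}(1+|x|^2)\rho\leq C\int_P\mathrm{div}((1+|x|^2)x\rho)\leq Cn^2$.

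Now localize $\mu$ with $\Gamma=A^{-1/2}$. By (\ref{eq:facets}), $\E w_i(t)=e^{-t}w_i$. Put $f_r(t)=\E|Z^r_t|_{A_t}^2$ and $v=\sum w_i\xi_i^2$, so that $f_0\leq v$. Lemma \ref{lem:tensor} and (\ref{eq:dZ}) give
\[
f_r(t)\geq f_r(0)+\int_0^t\big(\tfrac12f_{r+1}-Cf_r\big),\qquad r=0,1 .
\]
The case $r=0$ gives $\int_0^1f_1\leq Cv$. The case $r=1$ then gives $f_1(0)\leq f_1(t)+Cv$, and averaging over $t\in[0,1]$ proves the lemma for $Z^1$. Applying this to $\mu_1$ shows that $f_1(1)\leq Cv$, and hence $\int_0^1f_2\leq Cv$.

Finally, at $A=I$, It\^o's formula gives $\dr Z^2=-2Z^2-\sum_lT_l\otimes Z_l^1$. The last sum has norm at most $\sqrt8|Z^1|$, by Theorem \ref{thm:third}. Hence $f_2(0)\leq f_2(t)+C\int_0^1(f_1+f_2)$, and we average over $t$ again.
\end{proof}

\section{Comparing Two Measures}\label{sec:compare}

\subsection{The Deficit Controls the Covariance}

\begin{lem}\label{lem:beta}
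There is an It\^o process $\beta_t\geq\B^*(\mu_t,\nu_t)$ with $\beta_0=\B^*(\mu,\nu)$ and
\[
\dr\beta\leq C\varsigma\beta+\tfrac14|A^{1/2}(\Gamma-\Gamma')|^2-\tfrac18|\tilde Q^{1/2}(A\Gamma-A'\Gamma')|^2,
\]
where $\tilde Q_t\geq\int_0^t\Gamma'\Gamma'^Tds$.
\end{lem}

\begin{proof}
Let $e^{-U_0}$ be the density of $\mu_{\bar h,\bar A}$ on $P=P(\bar h(0))$, and let $\bar a=\frac{a+a'}2$. Evolve the quadratic polynomial $U$ by
\[
dU(x)=-\scalar{x-\bar a,\Gamma'dW}+\tfrac12|\Gamma'^T(x-\bar a)|^2dt,
\]
and let $\tilde Q$ be its Hessian. Set
\[
\beta=\log\int_Pe^{-U}+U(\bar a)+\tfrac12\scalar{\tilde Q,\bar A}-\tfrac12(\Ent\mu_t+\Ent\nu_t)-\sum_jf(\gamma_j).
\]
By Gibbs' inequality $\beta_t\geq\B^*(\mu_t,\nu_t)$, with equality at $t=0$.

The first term is the logarithm of a local martingale, so its drift is non-positive. With $J=A\Gamma$, $J'=A'\Gamma'$ and $\bar J=\frac{J+J'}2$, the next three terms have drifts
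\begin{gather*}
\tfrac12|\tilde Q^{1/2}\bar J|^2-\scalar{\Gamma',\bar J},\qquad
\tfrac12|\bar A^{1/2}\Gamma'|^2-\tfrac14|\tilde Q^{1/2}J|^2-\tfrac14|\tilde Q^{1/2}J'|^2,\\
\tfrac14|A^{1/2}\Gamma|^2+\tfrac14|A'^{1/2}\Gamma'|^2 .
\end{gather*}
These add up to the two squares in the statement. The drift of the last term is at most $C\varsigma\beta$, by Lemma \ref{lem:spectral} and (\ref{eq:outliers}).
\end{proof}

We call $\Gamma=\Gamma'=\bar A^{-1/2}$ the \emph{common control}. It has speed $2$, and (\ref{eq:basic}) gives $\dr(A-A')=-2(A-A')$. As the covariances are bounded,
\begin{equation}\label{eq:decay}
\E(A_t-A_t')=e^{-2t}(A_0-A_0').
\end{equation}
Let $E=\frac12(A-A')\bar A^{-1}$, so that $A\bar A^{-1}=I+E$ and $A'\bar A^{-1}=I-E$. For $G\in\{A,\bar A\}$, the endomorphism $E$ is symmetric in coordinates where $G=I$. Its eigenvalues lie in $(-1,1)$, and $|E|_G^2=\Lambda(A,A')$.

\begin{prop}\label{prop:cov}
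For all $\mu,\nu\in\M$, $\Lambda(\mu,\nu)\leq C\B^*(\mu,\nu)$.
\end{prop}

\begin{proof}
Use the common control, with $\bar A_0=I$. Put $d(t)=\E|\tilde Q_t^{1/2}(A_t-A_t')\bar A_t^{-1/2}|^2$. Lemma \ref{lem:beta} gives $\int_0^1d(t)\,dt\leq C\B^*$.

By convexity of matrix inversion, $\tilde Q_t^{-1}\leq t^{-2}\int_0^t\bar A_sds$. Since $\bar A$ is a matrix supermartingale, for $t\leq1$ we get
\[
\E|\tilde Q_t^{-1/2}E_0\bar A_t^{1/2}|^2\leq t^{-2}\int_0^t\E\tr(E_0\bar A_sE_0\bar A_s)\,ds\leq C|E_0|^2/t .
\]
The last step is Lemma \ref{lem:tensor} for the constant bilinear form $E_0$. By (\ref{eq:decay}) and Cauchy--Schwarz,
\[
2e^{-2t}|E_0|^2=\E\tr((A_t-A_t')E_0)\leq C|E_0|\sqrt{d(t)/t}.
\]
Thus $t\Lambda(\mu,\nu)\leq Cd(t)$, and we integrate over $[0,1]$.
\end{proof}

\subsection{Facets with a Large Ratio}

\begin{prop}\label{prop:tail}
Let $\mu,\nu\in\M$ and $0<\eps\leq c$, and assume that $A\leq\eps^{-1/3}A'$. Then
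\[
\sum_{i\,;\,h_i'\leq\eps h_i}w_i\leq C\eps^{22}\,\B^*(\mu,\nu).
\]
\end{prop}

\begin{proof}
Put $\kappa=\eps^{-1/3}\geq e$ and $S=A^{-1/2}A'A^{-1/2}$. Use the controls
\[
\Gamma=A^{-1/2},\qquad\Gamma'=A^{-1/2}\min(S^{-1},e^{33}\kappa)
\]
for $t\leq4\eps$. The speed is $C\kappa$, and $|A^{1/2}(\Gamma-\Gamma')|^2\leq C\kappa^2\Lambda(A,A')$. Lemma \ref{lem:beta} and Proposition \ref{prop:cov} give $\dr\beta\leq C\kappa^2\beta$. Since $\kappa^2t\leq4$, we obtain $\E\Lambda(\mu_t,\nu_t)\leq C\B^*$, where $\B^*=\B^*(\mu,\nu)$.

Let $n_r(t)=\#\{j\,;\gamma_j(t)\leq-\log\kappa-r\}$, so that $\E n_0(t)\leq C\B^*$. Apply Lemma \ref{lem:spectral} to a function $\phi\geq0$ which equals $1$ to the left of $-\log\kappa-r-1$ and $0$ to the right of $-\log\kappa-r$. By assumption $\sum\phi(\gamma_j(0))=0$, so $\E n_{r+1}(t)\leq C\kappa\int_0^t\E n_r$. Iterating,
\[
\E n_{33}(t)\leq C(\kappa t)^{33}\B^*\leq C\eps^{22}\B^*.
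\]

Let $\xi$ be the indicator of $\{i\,;h_i'\leq\eps h_i\}$, and let $m=\sum w_i\xi_i$. The process $\sum\xi_i\sigma_i(t)h_i'(t)$ is non-negative, and its initial value is at most $\eps m$. By (\ref{eq:facets}), its drift is
\[
-\sum_i\xi_iw_i(t)+\tr\big((I-A'\Gamma'\Gamma^T)Z(\xi)\big).
\]
Here $\E w_i(t)=e^{-t}w_i$ and $|I-A'\Gamma'\Gamma^T|_A^2=|I-\min(I,e^{33}\kappa S)|^2\leq n_{33}$. At $t=4\eps$, Lemma \ref{lem:boundary} gives
\[
2\eps m\leq(1-e^{-t})m\leq\eps m+C\eps\sqrt{m\,\eps^{22}\B^*}.\qedhere
\]
\end{proof}

\subsection{Facets with a Bounded Ratio}

For $z\in\R^N$, put $\xi_i=1-e^{-z_i}$ and
\[
\D^z(\mu,\nu):=\D(\mu,\nu)+\sum_i\sigma_i(z_ih_i-\xi_ih_i').
\]
Since $\log s\leq z_i+se^{-z_i}-1$, inequality (\ref{eq:logMink}) shows that $\D^z\geq0$. Localization improves on this.

\begin{lem}\label{lem:gain}
Let $R\geq2$ and $|z_i|\leq\log R$. Put $\A_0=\sum w_iz_i^2$ and $\N=\A_0+\D(\mu,\nu)$. Then for $0<t\leq1/R$:
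\[
\A_0\leq\frac{2R}t\,\D^z(\mu,\nu)+CR^2\big(\sqrt t\,\N+\sqrt{\Lambda(\mu,\nu)\N}\big).
\]
\end{lem}

\begin{proof}
Use the common control with $\bar A_0=I$, for times $s\leq t$. Write $\Lambda_s=\Lambda(\mu_s,\nu_s)$ and $\A_s=\sum w_i(s)z_i^2$. By Lemma \ref{lem:beta} and Proposition \ref{prop:cov}, $\E\Lambda_s\leq C\N$. By (\ref{eq:facets}), $\dr\A=-\A-\tr(EZ(z^2))$, so Lemma \ref{lem:boundary} gives $|\dr\A|\leq CR(\A+\Lambda)$. Hence
\begin{equation}\label{eq:As}
|\E\A_s-\A_0|\leq CRs\,\N .
\end{equation}
From (\ref{eq:basic}), (\ref{eq:facets}) and $Z(\mathbf 1)=I-AQ$, we find $\dr\D=-\frac12|Q^{1/2}(A-A')\Gamma|^2\leq0$. Put $\eta=z+\xi$. Since $z_i-\xi_i\geq z_i^2/(2R)$, (\ref{eq:facets}) gives
\[
\dr\D^z\leq-\frac{\A}{2R}-\tr(EZ(\eta)).
\]
As $\D^z\geq0$, the lemma follows by integration from (\ref{eq:As}) and the estimate
\begin{equation}\label{eq:claim}
|\E\tr(E_sZ_s)|\leq CR\big(\sqrt s\,\N+\sqrt{\Lambda_0\N}\big),\qquad Z_s:=Z_s(\eta).
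\end{equation}

To prove (\ref{eq:claim}), note that $|\eta_i|\leq2R|z_i|$, so $|Z_0|^2_{A_0}\leq CR^2\N$. Let $\Pi$ be the spectral projection of $E_0$ onto $[-\frac12,1)$. Its kernel has dimension at most $4\Lambda_0$, and $\frac12\leq A_0\leq2$ on its range. Thus $B=\Pi Z_0\Pi$ satisfies $|B|\leq2|Z_0|_{A_0}$. Write
\[
Z_s=(Z_s-Z_0)-(\bar A_s-I)B+(Z_0-B)+\bar A_sB,
\]
and regard all four terms as endomorphisms.
\begin{itemize}
\item By (\ref{eq:dZ}), (\ref{eq:As}) and Lemmas \ref{lem:tensor} and \ref{lem:boundary}, $\E|Z_s-Z_0|_{A_s}^2\leq CR^2s\N$.
\item By Lemma \ref{lem:tensor}, $\E|\bar A_s^{1/2}B\bar A_s^{1/2}|^2\leq C|B|^2$. By (\ref{eq:dG}) and the same lemma, it follows that $\E|(\bar A_s-I)B|_{\bar A_s}^2\leq CR^2s\N$.
\item $Z_0-B$ has rank at most $8\Lambda_0$, so $|\tr(E_s(Z_0-B))|\leq\sqrt{8\Lambda_0}\,|Z_0-B|_{A_s}$. By Lemma \ref{lem:tensor}, $\E|Z_0-B|^2_{A_s}\leq CR^2\N$.
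\item By (\ref{eq:decay}), $|\E\tr(E_s\bar A_sB)|=e^{-2s}|\tr(E_0B)|\leq\sqrt{\Lambda_0}\,|B|$.
\end{itemize}
For the first two terms, apply Cauchy--Schwarz and $\E\Lambda_s\leq C\N$. This proves (\ref{eq:claim}).
\end{proof}

We need a version in which the weights are only approximately those of one of the two measures.

\begin{prop}\label{prop:rigid}
Fix $\Sigma$ and write $H=H(\cdot,\Sigma)$. Let $\ell(h)=\ell_0+\sum_i\omega_i\log h_i$, with $\omega_i\geq0$, satisfy $\ell\geq H$ everywhere. Let $R\geq C$, and let $h^0,h^1$ be such that $z=\log(h^1/h^0)$ satisfies $|z_i|\leq\log R$. Put $\nu^k=\mu_{h^k,\Sigma}$. Then
\[
\A:=\sum_i\omega_iz_i^2\leq R^{20}\G,\qquad\text{where}\quad\G:=\sum_{k=0,1}\big(\ell(h^k)-H(h^k)\big)+\Lambda(\nu^0,\nu^1).
\]
\end{prop}

\begin{proof}
The tangent to $H$ at $h=\mathbf1$, in the variables $\log h$, has positive weights. Mixing $\ell$ with a small multiple of it, we may assume that all $\omega_i>0$. Suppose that $\G<R^{-20}\A$.

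The function $H(h)-\sum\omega_ih_i/h_i^0$ attains its maximum at some $h$, because $H\leq\ell$. Put $\mu=\mu_{h,\Sigma}$ and $r_i=h_i/h_i^0$. Then $\mu$ has $\sigma_i=\omega_i/h_i^0$ and $w_i=\omega_ir_i$. Let $\Psi(s)=s-1-\log s$. Since $\scalar{Q,\Cov\nu^k-A}\leq\scalar{Q,\Sigma-A}=0$ and $H(h)\leq\ell(h)$, the definitions give
\begin{gather*}
\D(\mu,\nu^0)\leq\G-\sum\omega_i\Psi(r_i),\qquad\D(\mu,\nu^1)\leq\G+\sum\omega_i\Psi(e^{z_i}),\\
\D^z(\mu,\nu^1)\leq\G+\sum\omega_i(r_i-1)z_i .
\end{gather*}
The first inequality, Proposition \ref{prop:cov} and (\ref{eq:triangle}) give $\Lambda(\mu,\nu^1)\leq C\G$. The first inequality also gives $\sum\omega_i\Psi(r_i)\leq\G$. Separating the indices with $r_i\leq2$ from the rest, we get for every $\phi\in\R^N$:
\[
\sum\omega_i|r_i-1||\phi_i|\leq C\Big(\G\sum\omega_i\phi_i^2\Big)^{1/2}+C\G\max_i|\phi_i| .
\]
Taking $\phi=z$ gives $\D^z(\mu,\nu^1)\leq CR^{-10}\A$. Taking $\phi=z^2$ gives $\A/2\leq\sum w_iz_i^2\leq2\A$. Finally, $\D(\mu,\nu^1)\leq R\A$. Lemma \ref{lem:gain} for $(\mu,\nu^1)$ with $t=R^{-8}$ now yields $\A/2\leq C\A/R$. This is a contradiction for large $R$.
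\end{proof}

\section{Comparison with Boxes}\label{sec:proof}

We now prove Theorem \ref{thm:main}. By approximation, assume that $K,L$ are centered polytopes and that $\{u_i\}$ contains their facet normals. We regard $h_K,h_L$ as vectors in $\R^N$, and write $\mu_K,\mu_L\in\M$ for the uniform measures. We will bound $H(M_p(h_K,h_L),A_K\vee A_L)$ from below. This suffices, since $H(h,\Sigma)\leq\log V(P(h))$, and $P(M_p(h_K,h_L))$ decreases to the $L^p$-sum as $\{u_i\}$ becomes dense.

\subsection{Reduced Entropy}

Put $\Lambda_0=\Lambda(A_K,A_L)$ and $m_0=\#\{j\,;|\log s_j|>\frac12\}$. Then $cm_0\leq\Lambda_0\leq\sum_j\min(\log^2s_j,1)$. Let $\Sigma_\infty=A_K\vee A_L$ and $H_\infty=H(\cdot,\Sigma_\infty)$. For $\kappa\geq e$, set
\[
\Sigma_\kappa=\Sigma_\infty\wedge\kappa(A_K\wedge A_L),\qquad H_\kappa=H(\cdot,\Sigma_\kappa),\qquad\chi_\kappa(A)=\tfrac12\sum_j\gamma_j(\Sigma_\kappa,A)_+ .
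\]
By Corollary \ref{cor:CR},
\begin{equation}\label{eq:chi}
H(h,A)\leq H(h,A\vee\Sigma_\kappa)\leq H_\kappa(h)+\chi_\kappa(A).
\end{equation}
Define $v_\kappa(\mu)=\Ent\mu-\chi_\kappa(A)$, so that $v_\kappa(\mu)\leq H_\kappa(h)$. In particular,
\begin{equation}\label{eq:vL}
v_\kappa(\mu_L)=\log V(L)-\sum_j\big(\log s_j-\tfrac12\log\kappa\big)_+,
\end{equation}
and the same holds for $K$ with $1/s_j$ in place of $s_j$.

\begin{lem}\label{lem:reduced}
\begin{enumerate}
\item If $\mu,\nu\in\M$ have covariances at most $\Sigma_\infty$, then
\[
\B^*(\mu,\nu)\leq H_\kappa(\bar h)-\tfrac12(v_\kappa(\mu)+v_\kappa(\nu))+C\Lambda_0 .
\]
\item $H_e(h_K)\leq v_e(\mu_K)+C\Lambda_0$, and likewise for $L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $\bar A\leq\Sigma_\infty$, the number $r$ of positive $\gamma_j(\Sigma_\kappa,\bar A)$ is at most $m_0$. Horn's inequality for the singular values of a product gives
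\[
2\chi_\kappa(\bar A)\leq2\chi_\kappa(A)+\sum_{j\leq r}\gamma_j(A,\bar A)\leq2\chi_\kappa(A)+\sum_{j\leq r}\gamma_j(A,A')_+ .
\]
Add the same bound with $A$ and $A'$ exchanged. Since $|\gamma|/4\leq f(\gamma)+C$, we get $\chi_\kappa(\bar A)\leq\frac12(\chi_\kappa(A)+\chi_\kappa(A'))+\sum_jf(\gamma_j(A,A'))+Cm_0$. Now apply (\ref{eq:chi}) to $(\bar h,\bar A)$.

(2) Let $\nu=\mu_{h_K,\Sigma_e}$. By Lemma \ref{lem:Knothe},
\[
\log V(K)-H_e(h_K)\geq2\B(\nu,\mu_K)\geq\tfrac12\sum_j(\gamma_j(\Sigma_e,A_K)-C_0)_+\geq\chi_e(A_K)-Cm_0 .\qedhere
\]
\end{proof}

From now on, $\bar h=\frac{h_K+h_L}2$ and $\bar v_\kappa=\frac12(v_\kappa(\mu_K)+v_\kappa(\mu_L))$. Put
\[
b_\kappa=H_\kappa(\bar h)-\bar v_\kappa+\Lambda_0,\qquad b=b_e .
\]
Concavity gives $b_\kappa\geq\Lambda_0$. Corollary \ref{cor:CR} gives $b_\kappa\leq b+\frac{m_0}2\log\kappa\leq Cb\log\kappa$.

\subsection{Truncation}

\begin{lem}\label{lem:trunc}
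For $R\geq C$ and $e\leq\kappa\leq R^{1/3}$:
\begin{align}
H_\kappa(h_L\wedge Rh_K)&\geq v_\kappa(\mu_L)-CR^{-21}b,\label{eq:trunc1}\\
H_e(\bar h\wedge Rh_K\wedge Rh_L)&\geq H_e(\bar h)-CR^{-21}b .\label{eq:trunc2}
\end{align}
Inequality (\ref{eq:trunc1}) also holds with $K$ and $L$ exchanged.
\end{lem}

\begin{proof}
For any $g\in(0,\infty)^N$, set
\[
\delta(r)=H_\kappa(g)-H_\kappa(g\wedge rh_K),\qquad\Delta(g)=H_\kappa\big(\tfrac{g+h_K}2\big)-\tfrac12\big(H_\kappa(g)+v_\kappa(\mu_K)\big)+C\Lambda_0 .
\]
The function $\delta$ is convex and non-increasing, and it vanishes for large $r$. For $r\geq R$, the measure $\nu_r=\mu_{g\wedge rh_K,\Sigma_\kappa}$ has covariance at most $r^{1/3}A_K$. By Lemma \ref{lem:reduced}, $\B^*(\nu_r,\mu_K)\leq\Delta(g)+\delta(R)/2$.

For almost every $r$, the quantity $-r\delta'(r)$ is the sum of the weights $w_i$ of $\nu_r$ over $\{i\,;g_i>r(h_K)_i\}$. Proposition \ref{prop:tail} with $\eps=1/r$ bounds it by $Cr^{-22}(\Delta(g)+\delta(R))$. Integrating over $r\geq R$ and absorbing $\delta(R)$, we obtain
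\[
\delta(R)\leq CR^{-22}\Delta(g).
\]

Since $\Delta(h_L)\leq Cb_\kappa$, this proves (\ref{eq:trunc1}). Now let $\kappa=e$. Concavity gives $H_e(\frac{\bar h+h_K}2)\leq\frac32H_e(\bar h)-\frac12v_e(\mu_L)$, so $\Delta(\bar h)\leq Cb$. Hence replacing $\bar h$ by $g=\bar h\wedge Rh_K$ costs at most $CR^{-22}b$. With $L$ in the role of $K$, this $g$ still has $\Delta(g)\leq Cb$, and a second application proves (\ref{eq:trunc2}).
\end{proof}

\subsection{The Midpoint}

Fix a large universal constant $R$, and put
\[
q_0=R^{-21},\quad h^0=h_K\wedge Rh_L,\quad h^1=h_L\wedge Rh_K,\quad z=\log\frac{h^1}{h^0},\quad g=\sqrt{h^0h^1}\,e^{-q_0z^2/4}.
\]

\begin{lem}\label{lem:mid}
$H_e(g)\geq\bar v_e+cR^{-20}b-C\Lambda_0$, where $c,C$ do not depend on $R$.
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:rigid} with $\Sigma=\Sigma_e$, taking for $\ell$ the tangent to $H_e$ at $g$ in the variables $\log h$. Put $\Delta=H_e(g)-\bar v_e$.

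Lemma \ref{lem:reduced} and (\ref{eq:trunc1}) show that $\B^*(\nu^0,\mu_K)$ and $\B^*(\nu^1,\mu_L)$ are at most $C(R^{-21}b+\Lambda_0)$. By Proposition \ref{prop:cov} and (\ref{eq:triangle}), so is $\Lambda(\nu^0,\nu^1)$. Also $\ell(h^0)+\ell(h^1)=2H_e(g)+q_0\A/2$. Using (\ref{eq:trunc1}) again,
\[
R^{-20}\A\leq\G\leq2\Delta+\tfrac12q_0\A+C(R^{-21}b+\Lambda_0).
\]
Thus $\A\leq4R^{20}\Delta+Cb/R+CR^{20}\Lambda_0$.

On the other hand, $\frac{h^0+h^1}2\geq\bar h\wedge\frac R2h_K\wedge\frac R2h_L$. By (\ref{eq:trunc2}) and $\log\cosh\frac z2\leq\frac{z^2}8$,
\[
H_e(\bar h)-CR^{-21}b\leq\ell\big(\tfrac{h^0+h^1}2\big)\leq H_e(g)+\A .
\]
Thus $b\leq2(\Delta+\A+\Lambda_0)$. Substituting the bound on $\A$ proves the lemma.
\end{proof}

\subsection{Conclusion of the Proof}

Let $0<\lambda<1$ and $q=-p\in(0,c]$, where $c$ is small in terms of $R$. For $a\geq0$, put
\[
k_a=\log(h_K\wedge e^ah_L),\qquad l_a=\log(h_L\wedge e^ah_K).
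\]
Both are non-decreasing in $a$. The function $G(y)=(\lambda+(1-\lambda)e^y)^{-1}$ satisfies, for $y,y'\geq0$,
\begin{equation}\label{eq:G}
G(0)=1,\qquad0\leq-G'(y)\leq(1-\lambda)e^y,\qquad G(y+y')\leq e^{-(1-\lambda)y'}G(y),
\end{equation}
and
\begin{equation}\label{eq:Mq}
\log M_{-q}(1,e^x)=\lambda\int_0^xG(qa)\,da\qquad(x\geq0).
\end{equation}
Let $\pi_L$ be the probability measure on $[0,\infty)$ with $\pi_L(a,\infty)=G(qa)$. Throughout, objects with subscript $K$ are defined by exchanging $\lambda$ and $1-\lambda$. Let $a_0=\log R\geq6$, and let $\pi=q_0\,da|_{[0,a_0]}+(1-q_0a_0)\delta_{a_0}$. Checking the cases $h_L\geq h_K$ and $h_L\leq h_K$ in each coordinate, we find
\[
\log M_p(h_K,h_L)=(1-\lambda)\int k_a\,d\pi_K+\lambda\int l_a\,d\pi_L,\qquad\log g=\tfrac12\int(k_a+l_a)\,d\pi .
\]

Put $\theta=2\lambda(1-\lambda)q/q_0$ and $\theta_L=\theta/\lambda\leq\frac12$. Let $\pi_L^>$ be $\pi_L$ conditioned on $(a_0,\infty)$. By (\ref{eq:G}), $G(qa)\geq1-\theta_Lq_0a\geq1-\theta_L$ for $a\leq a_0$. Hence $(1-\theta_L)\pi_L^>\leq\pi_L$, and $\pi_L$ stochastically dominates $\theta_L\pi+(1-\theta_L)\pi_L^>$. The same holds for $K$. Monotonicity and Proposition \ref{prop:concave} now give
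\begin{multline*}
H_\infty(M_p(h_K,h_L))\geq2\theta H_\infty(g)+(1-\lambda)(1-\theta_K)\int H_\infty(e^{k_a})\,d\pi_K^>\\
+\lambda(1-\theta_L)\int H_\infty(e^{l_a})\,d\pi_L^> .
\end{multline*}
Since $H_\infty\geq H_\kappa$, we may estimate the first term by Lemma \ref{lem:mid}, and the integrands by (\ref{eq:trunc1}) at level $e^a$ with $\kappa=e^{a/3}$. By (\ref{eq:G}), the total coefficient of $b$ is at least
\[
2c\theta R^{-20}-C\lambda(1-\lambda)q\int_{a_0}^\infty e^{-20a}da\geq\theta\big(2cR^{-20}-CR^{-41}\big)\geq0 .
\]
Discard the terms with $b$ and use (\ref{eq:vL}). This leaves
\begin{multline}\label{eq:final}
H_\infty(M_p(h_K,h_L))\geq(1-\lambda)\log V(K)+\lambda\log V(L)\\
-\lambda\sum_{s_j>1}\Phi_L(\log s_j)-(1-\lambda)\sum_{s_j<1}\Phi_K(-\log s_j),
\end{multline}
where
\[
\Phi_L(x)=\theta_L\big((x-\tfrac12)_++C\min(x^2,1)\big)+(1-\theta_L)\int(x-\tfrac a6)_+\,d\pi_L^>(a).
\]

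For $x<1$ we have $\Phi_L'(x)\leq C\theta_Lx$. For $x>1$ we have $\Phi_L'(x)\leq1-(1-\theta_L)G(6qx)$. Recall that $\theta_L=2(1-\lambda)q/q_0$. Let $C_1$ be a large universal multiple of $1/q_0$, and assume that $C_1q\leq1$. By the last inequality in (\ref{eq:G}), both bounds are at most $1-G(C_1qx)$. So (\ref{eq:Mq}) gives
\[
\lambda\Phi_L(\log s)\leq\lambda\log s-\log M_{C_1p}(1,s)\qquad(s>1).
\]
By symmetry and homogeneity, the same expression bounds $(1-\lambda)\Phi_K(-\log s)$ for $s<1$. Substituting into (\ref{eq:final}) proves Theorem \ref{thm:main}. \qed

\section{All Exponents}\label{sec:moments}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
We may assume that $A_K=A_L=I$. Then $B_2^n\subset K,L\subset(n+1)B_2^n$, by \cite{KLS}. Put $r=2(n+1)$, $m=\lfloor(k-1)/n\rfloor$ and $\tau=m/r^2$. For $\alpha\in\{0,\ldots,m\}^n$, let
\[
P_\alpha(x)=\prod_{i=1}^n\binom m{\alpha_i}\Big(\frac{r+x_i}{2r}\Big)^{\alpha_i}\Big(\frac{r-x_i}{2r}\Big)^{m-\alpha_i}.
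\]
For $|x|\leq n+1$, these numbers define a probability distribution $\mathbb P_x$ on the indices $\alpha$, with expectation $\E_x$. Since $\deg P_\alpha\leq k-1$, the polynomial $P_\alpha$ has the same average $\pi_\alpha$ on $K$ and on $L$. For the same reason, the measures $P_\alpha1_K$ and $P_\alpha1_L$ have the same barycenter $a_\alpha$.

\smallskip\noindent\emph{Step 1: the log-Brunn--Minkowski inequality about $a_\alpha$.}
Let $Q_\alpha=a_\alpha+\big((1-\lambda)\cdot(K-a_\alpha)+_0\lambda\cdot(L-a_\alpha)\big)$. It is contained in $M=(1-\lambda)K+\lambda L$. With $d=nm$, the set
\[
\Omega=\{(x,v)\in[-r,r]^n\times\R^d\;;\;|v|^d\leq P_\alpha(x)\}
\]
is convex. The bodies $\Omega\cap(K\times\R^d)$ and $\Omega\cap(L\times\R^d)$ both have centroid $(a_\alpha,0)$. Their logarithmic combination about that point lies in $\Omega\cap(Q_\alpha\times\R^d)$. By Theorem \ref{thm:LSX}, $\int_{Q_\alpha}P_\alpha\geq\pi_\alpha V(K)^{1-\lambda}V(L)^\lambda$. Summing over $\alpha$,
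\begin{equation}\label{eq:sum}
V(K)^{1-\lambda}V(L)^\lambda\leq\int_M\mathbb P_x(x\in Q_\alpha)\,dx .
\end{equation}

\smallskip\noindent\emph{Step 2: $a_\alpha$ is close to $x$.}
On $(n+1)B_2^n$, the function $U=-\log P_\alpha$ satisfies $\frac49\tau I\leq\nabla^2U\leq4\tau I$, and
\[
\E_x|\nabla U(x)|^2=\sum_i\frac m{r^2-x_i^2}\leq2n\tau .
\]
Let $X$ have density proportional to $P_\alpha1_K$, and let $x_0\in K$. The divergence theorem gives $\E\scalar{\nabla U(X),X-x_0}\leq n$. By strong convexity,
\[
\tfrac49\tau\,\E|X-x_0|^2\leq n+|\nabla U(x_0)|\,\E|X-x_0| .
\]
So $|a_\alpha-x_0|\leq C(\sqrt{n/\tau}+|\nabla U(x_0)|/\tau)$. Choosing $x_0$ nearest to $x$, we get
\[
\E_x|a_\alpha-x|\leq C\big(\sqrt{n/\tau}+\mathrm{dist}(x,K)\big).
\]
The same holds with $L$ in place of $K$. As $a_\alpha\in K\cap L$, the Hausdorff distance between $K$ and $L$ is at most $C\sqrt{n/\tau}$. Hence, with $\delta=Cn^2/\sqrt k$,
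\[
|h_K-h_L|\leq\delta\ \text{ on }S^{n-1},\qquad\E_x|a_\alpha-x|\leq\delta\ \text{ for }x\in M .
\]
By the assumption on $k$, we may suppose that $\delta\leq1/(60(n-p))$.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $\psi=\frac12\lambda(1-\lambda)(h_K-h_L)^2$ and $s=1/(9\delta)$, so that $s\psi\leq\delta$. Define
\[
M^t=\{x\;;\;\scalar{x,u}\leq h_M(u)-t\psi(u)\ \ \forall u\in S^{n-1}\}.
\]
Suppose that $x\in Q_\alpha\setminus M^s$. We use the elementary inequality $M_1(a,b)-M_0(a,b)\geq\frac{\lambda(1-\lambda)(a-b)^2}{2\max(a,b)}$ of \cite{CF}. For some unit vector $u$, it gives
\[
\frac{\psi(u)}{\max(h_K(u),h_L(u))-\scalar{a_\alpha,u}}\leq h_M(u)-\scalar{x,u}<s\psi(u)\leq\delta .
\]
The denominator is therefore greater than $1/s=9\delta$, and it is at most $2\delta+|x-a_\alpha|$. By Markov's inequality, $\mathbb P_x(x\in Q_\alpha)\leq\frac17$ for $x\in M\setminus M^s$.

Since $M^s\supset(1-\delta)M$, we have $V(M)\leq2V(M^s)$. So (\ref{eq:sum}) and the Brunn--Minkowski inequality give
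\[
V(K)^{1-\lambda}V(L)^\lambda\leq\tfrac67V(M^s)+\tfrac17V(M)\leq\sqrt{V(M^s)V(M)}\leq V(M^{s/2}).
\]
Finally, $h_K,h_L\geq1$ and $(2-p)\delta\leq1$, so Taylor's formula gives
\[
(1-\lambda)h_K^p+\lambda h_L^p\leq h_M^p\big(1+e|p|(1-p)\psi/h_M^2\big).
\]
Hence $M_p(h_K,h_L)\geq h_M-e(1-p)\psi\geq h_M-\frac s2\psi$. In other words, $M^{s/2}\subset(1-\lambda)\cdot K+_p\lambda\cdot L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $m=k+1$ and $\varphi=\pi/m$. Let $P(a,b)$ be the polygon with normals at the angles $j\varphi$, $0\leq j<2m$, and with support numbers alternating between $a$ and $b$. For $a/b$ near $1$, its area is
\[
\frac m{\sin\varphi}\big(2ab-(a^2+b^2)\cos\varphi\big).
\]
The polygons $K=P(1+\eps,1-\eps)$ and $L=P(1-\eps,1+\eps)$ are rotations of each other. Each is invariant under rotation by $2\pi/m$, so in the complex coordinate $\zeta$, the averages of $\zeta^i\bar\zeta^j$ with $i\neq j$ and $i+j<m$ vanish. Thus $K$ and $L$ are centered, and have the same moments up to order $k$.

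Their common area is $(1-\eps^2\cot^2\frac\varphi2)V(P(1,1))$. For $\lambda=\frac12$, their $L^p$-sum lies in $M_p(1+\eps,1-\eps)P(1,1)$, which has area $(1-(1-p)\eps^2+o(\eps^2))V(P(1,1))$. So (\ref{eq:pBM}) fails for small $\eps$ when $1-p>\cot^2\frac\varphi2$. For $n>2$, take products with $[-1,1]^{n-2}$.
\end{proof}

\section{Applications to the $L^p$-Minkowski Inequality and Problem}\label{sec:app}

Let $S_K$ be the surface-area measure of $K$. Write $d\bar V_K=h_K\,dS_K/(nV(K))$ for the normalized cone measure, and $dS_{K,p}=h_K^{1-p}dS_K$ for the $L^p$-surface-area measure. By Aleksandrov's variational formula \cite{Sch},
\[
\frac{d}{d\lambda}\Big|_{\lambda=0+}\log V((1-\lambda)\cdot K+_p\lambda\cdot L)=\frac np\int_{S^{n-1}}\Big(\Big(\frac{h_L}{h_K}\Big)^p-1\Big)d\bar V_K=:I_p(K,L).
\]
Differentiating Theorem \ref{thm:main} therefore gives the following.

\begin{cor}[$L^p$-Minkowski inequality for $p<0$]\label{cor:Mink}
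For all centered convex bodies $K,L$ and all $p\in[-c,0)$, in the notation of Theorem \ref{thm:main}:
\[
I_p(K,L)\geq\log\frac{V(L)}{V(K)}+\sum_{j=1}^n\Big(\frac{s_j^{Cp}-1}{Cp}-\log s_j\Big).
\]
\end{cor}

\begin{cor}[Moments separate solutions]\label{cor:unique}
Let $p<0$. If two centered convex bodies satisfy $S_{K,p}=S_{L,p}$ and have the same moments up to order $Cn^4(n-p)^2$, then $K=L$.
\end{cor}

\begin{proof}
For large $C$, Theorem \ref{thm:moments} applies with both exponents $p$ and $2p$. Put $v=V(L)/V(K)$, and assume without loss of generality that $v\geq1$. Then $I_p(K,L)$ and $I_{2p}(K,L)$ are both at least $\log v\geq0$.

The assumption $S_{K,p}=S_{L,p}$ gives $\int(h_L/h_K)^pd\bar V_K=v$. So $\frac np(v-1)\geq0$, which forces $v=1$. Next, $I_{2p}\geq0$ gives $\int(h_L/h_K)^{2p}d\bar V_K\leq1$. Thus $(h_L/h_K)^p$ has mean $1$ and variance $0$, and $h_L=h_K$ on the support of $S_K$. It follows that $L\subset K$, and the two volumes are equal.
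\end{proof}

\end{document}
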